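\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=17cm,textheight=22cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rd}{\,{\rm d}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

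\begin{document}

\title[Optimal uniform H\"older estimates]{Optimal uniform H\"older estimates for the elliptic regularization of nonlinear Cauchy-Neumann problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a\in(-1,1)$ and $s=\frac{1-a}{2}$. We show that all minimizers of
\[
\EE_\vep(W)=\int_0^\infty\frac{e^{-t/\vep}}{\vep}\bigg\{\int_{\RR^{N+1}_+}y^a\big(\vep|\partial_tW|^2+|\nabla W|^2\big)\rd X+\int_{\RR^N\times\{0\}}\Phi(w)\rd x\bigg\}\rd t
\]
satisfy a local $C^{s,s/2}$ estimate which is uniform in $\vep\in(0,1)$ and, apart from the initial energy, involves $\Phi$ only through its \emph{oscillation}. If $\Phi$ is $\gamma$-H\"older, a uniform $C^{\alpha,\alpha/2}$ estimate with $\alpha\in(0,1)$ holds if and only if $\alpha\le 2s/(2-\gamma)$. The bounds extend to non-minimizing solutions and to the parabolic problem $\vep=0$, with no sign condition on the solution or on the reaction. As an application, we pass to the limit from the combustion model to the parabolic thin Bernoulli problem.
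\end{abstract}

\maketitle

\section{Introduction}

We study the \emph{sharp} H\"older regularity of a variational approximation of the problem
\begin{equation}\label{eq:P}
\begin{cases}
y^a\partial_tU-\nabla\cdot(y^a\nabla U)=0&\text{in }\RR^{N+1}_+\times(0,\infty)\\
\partial_y^aU=\beta(u)&\text{in }\RR^N\times\{0\}\times(0,\infty)\\
U|_{t=0}=U_0&\text{in }\RR^{N+1}_+.
\end{cases}
\end{equation}
Here $N\ge1$, $a\in(-1,1)$, $X=(x,y)\in\RR^{N+1}_+=\RR^N\times(0,\infty)$, $\nabla=\nabla_X$ and $\partial_y^aU:=\lim_{y\to0^+}y^a\partial_yU$. The traces of $U,V,W$ on $\{y=0\}$ are written $u,v,w$. The model reactions come from combustion theory:
\begin{equation}\label{eq:beta}
\beta\ge0,\qquad\operatorname{supp}\beta=[0,1],\qquad\int_0^1\beta=\tfrac12.
\end{equation}
Throughout the paper $s:=\frac{1-a}{2}$. Up to a constant factor, \eqref{eq:P} is the extension problem for $(\partial_t-\Delta)^su=-\beta(u)$, see \cite{NS,ST17}. The limit $\beta\to\frac12\delta_0$ leads to a thin version of the flame propagation problem of Caffarelli and V\'azquez \cite{CV}.

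Let $\Phi$ be a potential, $\Phi'=2\beta$. The Weighted Inertia-Energy-Dissipation method approximates \eqref{eq:P} by minimizing
\begin{equation}\label{eq:E}
\EE_\vep(W)=\int_0^\infty\frac{e^{-t/\vep}}{\vep}\bigg\{\int_{\RR^{N+1}_+}y^a\big(\vep|\partial_tW|^2+|\nabla W|^2\big)\rd X+\int_{\RR^N}\Phi(w)\rd x\bigg\}\rd t
\end{equation}
under the constraint $W|_{t=0}=U_0$. The Euler-Lagrange equations are
\begin{equation}\label{eq:Peps}
\begin{cases}
-\vep y^a\partial_{tt}U+y^a\partial_tU-\nabla\cdot(y^a\nabla U)=0&\text{in }\{y>0\}\\
\partial_y^aU=\beta(u)&\text{in }\{y=0\}.
\end{cases}
\end{equation}

For bounded $\beta$ as in \eqref{eq:beta}, Audrito \cite[Theorem 1.1]{A} proved that \emph{some} sequence of minimizers, with $\vep_k\to0$, is locally bounded in $C^{\alpha,\alpha/2}$ for \emph{some} $\alpha\in(0,1)$. The exponent comes from a De Giorgi iteration and is not explicit. The bound depends on $\|\beta\|_{L^\infty}$, so it is lost as $\beta\to\frac12\delta_0$. We prove an estimate for every minimizer and every $\vep$, we find the best exponent, and we show that in $C^{s,s/2}$ the bound does not depend on $\beta$ at all.

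The closest results that are uniform in the reaction concern the stationary problem. Caffarelli, Roquejoffre and Sire \cite{CRS} proved $C^s$ regularity of minimizers for $\Phi=\chi_{(0,\infty)}$, and Yang \cite{Y} obtained the exponent $2s/(2-\gamma)$ for $\Phi(v)=v_+^\gamma$. Petrosyan, Shi and Sire \cite[Theorem 2.1]{PSS} proved a $C^s$ bound, uniform in $\delta$, for nonnegative stationary solutions with reaction $\delta^{-1}\beta(\cdot/\delta)$. Their constant depends on the profile $\beta$. For reactions acting in the interior we mention the uniform estimates of \cite{CV,CLW,NST}, the gradient bounds for elliptic regularizations in \cite{BH}, and the use of elliptic regularization in free boundary problems in \cite{AS1,AS2}. We know of no earlier H\"older estimate for \eqref{eq:P} or \eqref{eq:Peps} that survives the singular limit.

The stationary arguments do not carry over directly. Because of the weight $e^{-t/\vep}$, energy comparison is effective only on time intervals of length $\vep$, and the Harnack argument of \cite{PSS} uses positivity. We instead blow up at a point where the estimate fails. In the limit the potential disappears, although the reaction need not. The main step is to show that the limit still satisfies $\partial_y^aV=0$, in a viscosity sense, where its tangential gradient does not vanish, together with a one-sided condition in the time direction. These two facts suffice for a Liouville theorem.

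\subsection{Functional setting}
We write $L^{2,a}$ and $H^{1,a}$ for the Lebesgue and Sobolev spaces with weight $y^a$. On space-time domains, the $H^{1,a}$ norm includes $\partial_t$. On bounded cylinders, the embedding of $H^{1,a}$ into $L^{2,a}$ and the trace operator into $L^2(\{y=0\})$ are compact. We set $\QQ_r:=\{|x|<r,\ 0\le y<r,\ |t|<r^2\}$. The space $C^{\alpha,\alpha/2}$ is the H\"older space for the distance $\max\{|X-X'|,|t-t'|^{1/2}\}$.

In \eqref{eq:E} we allow any lower semicontinuous $\Phi:\RR\to[0,\infty)$ and any $U_0$ with
\begin{equation}\label{eq:E0}
E_0:=\|U_0\|^2_{H^{1,a}(\RR^{N+1}_+)}+\int_{\RR^N}\Phi(u_0)\rd x<\infty.
\end{equation}
Let $\UU_0$ be the set of functions that are $H^{1,a}$ on every bounded cylinder in $\RR^{N+1}_+\times(0,\infty)$ and equal $U_0$ at $t=0$. Minimizers in $\UU_0$ exist by the direct method, as in \cite[Section 2]{A}. For $\gamma\in[0,1]$ we define
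\[
[\Phi]_\gamma:=\sup_{v\ne w}\frac{|\Phi(v)-\Phi(w)|}{|v-w|^\gamma},\qquad\alpha_\gamma:=\frac{1-a}{2-\gamma}.
\]
Thus $[\Phi]_0=\osc\Phi$, and $[\Phi]_{1-1/p}\le2\|\beta\|_{L^p}$ for $p\in[1,\infty]$.

\subsection{Main results}

\begin{thm}\label{thm:main}
Let $N\ge1$, $a\in(-1,1)$, $\gamma\in[0,1]$ and $\alpha\in(0,1)$.

\noindent{\rm(i)} Let $\alpha\le\alpha_\gamma$ and let $K\subset\overline{\RR^{N+1}_+}\times(0,\infty)$ be compact. There is $C$, depending only on $N,a,\gamma,\alpha$ and $K$, such that
\begin{equation}\label{eq:main}
\|U_\vep\|_{C^{\alpha,\alpha/2}(K)}\le C\Big(E_0^{1/2}+[\Phi]_\gamma^{1/(2-\gamma)}\Big)
\end{equation}
for every lower semicontinuous $\Phi\ge0$, every $U_0$ satisfying \eqref{eq:E0}, every $\vep\in(0,1)$ and every minimizer $U_\vep$ of \eqref{eq:E} in $\UU_0$.

\noindent{\rm(ii)} If $\alpha>\alpha_\gamma$, then for some $K$ no such constant exists. This remains true for a fixed smooth, compactly supported $U_0$ and continuous reactions satisfying \eqref{eq:beta}.
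\end{thm}

In the setting of \cite{A}, $\beta$ satisfies \eqref{eq:beta}, $\Phi(0)=0$ and $|\{u_0>0\}|<\infty$. The case $\gamma=0$ then gives
\begin{equation}\label{eq:main0}
\|U_\vep\|_{C^{s,s/2}(K)}\le C(N,a,K)\Big(1+\|U_0\|_{H^{1,a}}+|\{u_0>0\}|^{1/2}\Big),
\end{equation}
and $s$ is the largest exponent for which a bound independent of $\beta$ holds. The same bound holds for the discontinuous potential $\Phi=\chi_{(0,\infty)}$. If the constant may depend on $\|\beta\|_{L^\infty}$, as in \cite{A}, we are in the case $\gamma=1$, and the admissible $\alpha\in(0,1)$ are exactly those with $\alpha\le1-a$. For $\gamma=1$ and $a<0$ we also obtain the optimal H\"older bound for $\nabla U_\vep$ (Remark \ref{rem:higher}). For $0<\gamma<1$ we do not consider exponents $\alpha\ge1$.

Part (i) follows from a local estimate in which minimality plays no role.

\begin{defn}\label{def:weak}
Let $\Omega$ be relatively open in $\{y\ge0\}$, $\vep\in[0,1]$ and $\beta\in C(\RR)$. A function $U\in H^{1,a}(\Omega)$ with $\beta(u)\in L^\infty$ is a weak solution to \eqref{eq:Peps} in $\Omega$ if
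\[
\int_\Omega y^a\big(\vep\partial_tU\partial_t\eta+\partial_tU\,\eta+\nabla U\cdot\nabla\eta\big)\rd X\rd t+\int_{\Omega\cap\{y=0\}}\beta(u)\eta\rd x\rd t=0
\]
for all $\eta\in C_c^\infty(\Omega)$. The test functions need not vanish on $\{y=0\}$.
\end{defn}

\begin{thm}\label{thm:local}
Let $\gamma\in[0,1]$ and $\alpha\in(0,1)$ with $\alpha\le\alpha_\gamma$. There is $C=C(N,a,\gamma,\alpha)$ such that, for every $\vep\in[0,1]$ and every $\beta=\Phi'/2\in C(\RR)$, every weak solution $U$ to \eqref{eq:Peps} in $\QQ_1$ satisfies
\[
\|U\|_{C^{\alpha,\alpha/2}(\QQ_{1/2})}\le C\Big(\|U\|_{L^{2,a}(\QQ_1)}+[\Phi]_\gamma^{1/(2-\gamma)}\Big).
\]
\end{thm}

For time-independent $U$ and $\gamma=0$ this contains \cite[Theorem 2.1]{PSS}, and removes the sign conditions and the dependence on the profile. If $U$ is a bounded stationary solution in the whole half-space, we may apply it to $R^{-s}U(RX)$ and let $R\to\infty$, obtaining $[U]_{C^s}\le C(N,a)(\osc\Phi)^{1/2}$. This is a fractional counterpart, with a non-sharp constant, of the Lipschitz bound given by Modica's inequality \cite{M}.

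Since \eqref{eq:main0} is uniform in both $\vep$ and $\beta$, the two limits can be taken together, at any relative speed. We obtain a solution of the parabolic thin Bernoulli problem in the sense of domain variations, a formulation modelled on \cite{We,PSS}.

\begin{cor}\label{cor:limit}
Let $U_0\in H^{1,a}(\RR^{N+1}_+)$ with $|\{u_0>0\}|<\infty$, and let $\vep_k,\delta_k\to0^+$. Let $\beta_k\ge0$ be continuous, supported in $[0,\delta_k]$, with $\int\beta_k=\frac12$. Let $U_k$ minimize $\EE_{\vep_k}$ in $\UU_0$, with potential $\Phi_k(v)=2\int_0^v\beta_k$. Then, along a subsequence and locally in $\overline{\RR^{N+1}_+}\times(0,\infty)$,
\[
U_k\to U\ \text{uniformly},\qquad\nabla U_k\to\nabla U\ \text{in }L^{2,a},\qquad\Phi_k(u_k)\overset{*}{\rightharpoonup}\chi\ \text{in }L^\infty,
\]
where $U\in\UU_0\cap C^{s,s/2}_{loc}$ and $\chi_{\{u>0\}}\le\chi\le\chi_{\{u\ge0\}}$. The function $U$ solves the first equation in \eqref{eq:P}, $\partial_y^aU$ is a nonnegative measure supported in $\{u=0\}$, and
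\begin{equation}\label{eq:domvar}
\int y^a\Big[|\nabla U|^2\dv_x\Psi-2\sum_{i=1}^N\partial_{x_i}U\big(\nabla U\cdot\nabla\Psi_i+\partial_tU\,\Psi_i\big)\Big]\rd X\rd t+\int_{\{y=0\}}\chi\dv_x\Psi\rd x\rd t=0
\end{equation}
for every $\Psi\in C_c^\infty(\overline{\RR^{N+1}_+}\times(0,\infty);\RR^N)$.
\end{cor}

We do not claim that $\chi=\chi_{\{u>0\}}$. This identification is a difficulty already in the stationary case \cite{PSS}.

\subsection{Structure of the paper}
Section \ref{sec:energy} recalls the global energy estimates. Section \ref{sec:linear} places \eqref{eq:Peps} in a scale-invariant family of equations and treats bounded Neumann data. Section \ref{sec:barriers} contains the two barrier constructions, which are the core of the paper. In Section \ref{sec:holder} we prove the Liouville theorem and Theorem \ref{thm:local}, and in Section \ref{sec:proofs} we deduce Theorem \ref{thm:main} and Corollary \ref{cor:limit}. Appendix \ref{app:poisson} contains a Poisson formula.

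\section{Global uniform energy estimates}\label{sec:energy}

The next bounds are those of \cite[Section 2]{A}, obtained by the method of Serra and Tilli \cite{SeT}. We include the proof because our potentials are more general.

\begin{prop}\label{prop:energy}
Every minimizer $U$ of $\EE_\vep$ in $\UU_0$ satisfies, for all $T\ge\vep$,
\[
\int_0^\infty\|\partial_tU\|^2_{L^{2,a}}\rd t\le\frac{E_0}{2},\qquad\int_0^T\|\nabla U\|^2_{L^{2,a}}\rd t\le6TE_0.
\]
In particular, $\|U(t)-U_0\|^2_{L^{2,a}}\le tE_0/2$ for all $t>0$.
\end{prop}

\begin{proof}
Let $I(t):=\|\partial_tU(t)\|^2_{L^{2,a}}$, and let $H(t)$ be the expression in braces in \eqref{eq:E} for $W=U$. Let $\zeta$ be bounded and Lipschitz with $\zeta(0)=0$. For small $|\sigma|$, the relation $W(X,t+\sigma\zeta(t))=U(X,t)$ defines a competitor. Differentiating its energy at $\sigma=0$ gives
\[
\int_0^\infty e^{-t/\vep}\big[(\zeta'-\zeta/\vep)H-2\vep\zeta'I\big]\rd t=0.
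\]
For $\zeta(t)=\vep(e^{\min\{t,\tau\}/\vep}-1)$, with $\tau\ge0$, this reads
\[
2\int_0^\tau I\rd t+\frac1\vep\int_\tau^\infty e^{(\tau-t)/\vep}H\rd t=\EE_\vep(U)\le\EE_\vep(U_0)\le E_0.
\]
The first bound follows. Moreover $\int_\tau^{\tau+\vep}H\le e\,\vep E_0$, and summing over $\tau=0,\vep,2\vep,\dots$ gives the second.
\end{proof}

\section{Uniform estimates for the linear problem}\label{sec:linear}

We write $\xi=(x,t)$ for the tangential variables and $Z=(\xi,y)$. For $\la\in[0,1]$ we set
\[
T_\la:=\Delta_x+\la^2\partial_{tt}-(1-\la)\partial_t,\qquad\cB:=\partial_{yy}+\tfrac ay\partial_y,\qquad\LL_\la:=T_\la+\cB,
\]
and we consider the problem
\begin{equation}\label{eq:lin}
\LL_\la U=0\quad\text{in }\{y>0\},\qquad\partial_y^aU=f\quad\text{in }\{y=0\}.
\end{equation}
Weak solutions are defined as in Definition \ref{def:weak}, with coefficients $\la^2$ and $1-\la$ in front of the first two terms and $f$ in place of $\beta(u)$. If $f=\beta(u)\in L^\infty$ with $\beta\in C(\RR)$, we call $U$ a \emph{$(\la,\beta)$-solution}. Note that $\cB y^{2s}=0$ and $\partial_y^ay^{2s}=2s$.

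The time scale associated with the length $r$ is $\ell_\la(r):=\la r+(1-\la)r^2$. The function $\theta_\la(t):=\ell_\la^{-1}(|t|)$ is subadditive, continuous in $(\la,t)$, and at most $\max\{|t|,|t|^{1/2}\}$. We use the distance and the cylinders
\[
d_\la(Z,Z'):=\max\{|x-x'|,|y-y'|,\theta_\la(t-t')\},\qquad Q^\la_r:=B_r\times(-\ell_\la(r),\ell_\la(r)),\qquad\QQ^\la_r:=Q^\la_r\times[0,r).
\]
In particular $\QQ_1^\la=\QQ_1$. We write $Q_r^\la(\xi_0)$ and $\QQ^\la_r(\xi_0)$ for the translated cylinders.

\begin{rem}[Scaling]\label{rem:scaling}
Let $U$ solve \eqref{eq:lin}, and let $r>0$, $h\ne0$, $b\in\RR$. Then
\begin{equation}\label{eq:scaling}
V(x,t,y):=h^{-1}\big[U(x_0+rx,\,t_0+\ell_\la(r)t,\,ry)-b\big]
\end{equation}
solves \eqref{eq:lin} with parameter $\la_r:=\la r/\ell_\la(r)\in[0,1]$ and with the datum multiplied by $r^{2s}/h$. Since $\ell_\la(r\rho)=\ell_\la(r)\ell_{\la_r}(\rho)$, this change of variables turns $d_\la$ into $r\,d_{\la_r}$. If $U$ is a $(\la,\beta)$-solution, the potential of $V$ is $\tilde\Phi(v)=r^{2s}h^{-2}\Phi(b+hv)$, so
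\begin{equation}\label{eq:scalePhi}
[\tilde\Phi]_\gamma=r^{2s}|h|^{\gamma-2}[\Phi]_\gamma.
\end{equation}
Finally, if $U$ solves \eqref{eq:Peps}, then \eqref{eq:scaling} with $\sqrt\vep\,r+r^2$ in place of $\ell_\la(r)$ solves \eqref{eq:lin} with $\la=\sqrt\vep/(\sqrt\vep+r)$.
\end{rem}

For $\alpha\in(0,1)$ we measure regularity through the quantity
\[
\cN_{\alpha,\la}U:=y^{-\alpha}\big(y|\nabla U|+\ell_\la(y)|\partial_tU|\big),
\]
which is invariant under \eqref{eq:scaling} when $h=r^\alpha$. If $\cN_{\alpha,\la}U\le M$ in $\QQ_R^\la\cap\{y>0\}$, then
\begin{equation}\label{eq:path}
|U(Z)-U(Z')|\le C(\alpha)\,M\,d_\la(Z,Z')^\alpha\qquad\text{for }Z,Z'\in\QQ_R^\la.
\end{equation}
To see this, move both points vertically to the height $\max\{y,y',d_\la(Z,Z')/2\}$ and join them there. Then use that $y^{\alpha-1}$ and $y^\alpha/\ell_\la(y)$ are decreasing, and that $\ell_\la(2r)\le4\ell_\la(r)$.

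The aim of this section is the following result.

\begin{prop}\label{prop:linear}
Let $\la\in[0,1]$, $f\in L^\infty$, and let $U$ be a weak solution to \eqref{eq:lin} in $\QQ_1$. Set $M:=\|U\|_{L^{2,a}(\QQ_1)}+\|f\|_{L^\infty}$, and let $\alpha\in(0,1)$ with $\alpha\le2s$. Then $U$ is continuous in $\QQ_1$ and smooth for $y>0$. In $\QQ^\la_{1/2}\cap\{y>0\}$ we have
\begin{gather}
|U|+\cN_{\alpha,\la}U\le CM,\label{eq:lin1}\\
y|\partial_yU|+y^2|\nabla^2U|+y^2|\partial_tU|+y^3|\nabla\partial_tU|\le CMy^{2s},\label{eq:lin2}
\end{gather}
with $C=C(N,a,\alpha)$. If $f$ is continuous at $\xi_0$, then $y^a\partial_yU(\xi_0,y)\to f(\xi_0)$ as $y\to0^+$.
\end{prop}

In particular, $(\la,\beta)$-solutions are continuous and satisfy the boundary condition at every point. We begin with the homogeneous case.

\begin{lem}\label{lem:hom}
The following bounds hold with constants independent of $\la\in[0,1]$.

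\noindent{\rm(i)} If $H$ is a weak solution to \eqref{eq:lin} in $\QQ_1$ with $f=0$, then for every $m\ge0$
\[
|D_\xi^mH|+y^{-1}|\partial_yD^m_\xi H|+|\partial_{yy}D^m_\xi H|\le C_m\|H\|_{L^{2,a}(\QQ_1)}\qquad\text{in }\QQ^\la_{1/2}.
\]

\noindent{\rm(ii)} If $\LL_\la H=0$ weakly in $\Omega$ and $\Omega'\Subset\Omega\Subset\{y>0\}$, then $\|H\|_{C^m(\Omega')}\le C_{m,\Omega,\Omega'}\|H\|_{L^2(\Omega)}$.
\end{lem}

\begin{proof}
After mollifying in $\xi$, we may assume that all the $D_\xi^mH$ are weak solutions. (So for $\la=0$ it is enough that $H,\nabla H\in L^{2,a}$ and that the equation holds with $\partial_t$ moved onto the test function.) Let $\zeta$ be a cut-off function. Testing with $H\zeta^2$ and with $\partial_tH\,\zeta^2$, we find
\begin{gather*}
\int y^a\big(|\nabla H|^2+\la^2|\partial_tH|^2\big)\zeta^2\le C_\zeta\int_{\operatorname{supp}\zeta}y^aH^2,\\
(1-\la)\int y^a|\partial_tH|^2\zeta^2=\int y^a\Big[\big(|\nabla H|^2-\la^2|\partial_tH|^2\big)\zeta\partial_t\zeta-2\zeta\,\partial_tH\,\nabla H\cdot\nabla\zeta\Big].
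\end{gather*}
We use the first relation if $\la\ge\frac12$, and both if $\la<\frac12$. In either case the local $H^{1,a}$ norm of $H$ is bounded by its $L^{2,a}$ norm, which we normalize to $1$. By iteration, every $D_\xi^mH$ is locally bounded in $H^{1,a}$.

In case (i), the Sobolev embedding in $\xi$ gives $\int_0^{3/4}y^a|D^m_\xi H(\xi,y)|^2\rd y\le C_m$ for $|x|,|t|\le\frac12$. The weak formulation gives
\[
y^a\partial_yD_\xi^mH(\xi,y)=-\int_0^yz^a\,T_\la D^m_\xi H(\xi,z)\rd z.
\]
By the Cauchy-Schwarz inequality $|\partial_yD^m_\xi H|\le C_my^s$, so all the $D^m_\xi H$ are bounded. The same formula now gives $|\partial_yD^m_\xi H|\le C_my$, and the equation bounds $\partial_{yy}D^m_\xi H$. In case (ii), the equation $\partial_{yy}H=-\frac ay\partial_yH-T_\la H$ bounds all the remaining derivatives in $L^2_{loc}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
We use a dyadic decomposition, as in Wang's proof of the Schauder estimates \cite{Wa}.

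\emph{Step 1.} We claim that \eqref{eq:lin} has a solution $W$ in $\QQ_1$ with $|W|\le\|f\|_{L^\infty}/(2s)$. For $\la>0$, the Lax-Milgram theorem gives a solution vanishing on $\partial\QQ_1\cap\{y>0\}$, because $\int y^aW\partial_tW=0$ for such functions. Testing with the positive part of $\pm W-\|f\|_{L^\infty}(1-y^{2s})/(2s)$ proves the bound. Testing with $W$ bounds $\nabla W$ in $L^{2,a}$ uniformly in $\la$. For $\la=0$ we take a weak limit, which is a solution in the sense allowed in the proof of Lemma \ref{lem:hom}.

\emph{Step 2.} Fix $\xi_0\in Q^\la_{1/2}$. For $j\ge0$ let $r_j:=2^{-j-1}$ and $\omega_j:=\|f\|_{L^\infty(Q^\la_{r_j}(\xi_0))}$. By Step 1 and scaling, there are solutions $W_j$ to \eqref{eq:lin} in $\QQ^\la_{r_j}(\xi_0)$ with $|W_j|\le Cr_j^{2s}\omega_j$. The functions $H_0:=U-W_0$ and $H_j:=W_{j-1}-W_j$ solve the homogeneous problem in $\QQ^\la_{r_j}(\xi_0)$, and
\[
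U=H_0+\dots+H_k+W_k\qquad\text{in }\QQ^\la_{r_k}(\xi_0).
\]
Heights $y\ge\frac14$ are covered by Lemma \ref{lem:hom}(ii). Otherwise choose $k$ with $r_k/4\le y<r_k/2$. For $j\le k$, Lemma \ref{lem:hom}(i) gives, at $(\xi_0,y)$,
\[
|H_j|+r_j|\nabla H_j|+r_j^2\big(|\nabla^2H_j|+y^{-1}|\partial_yH_j|\big)+\ell_\la(r_j)\big(|\partial_tH_j|+r_j|\nabla\partial_tH_j|\big)\le CMr_j^{2s}.
\]
For $j\ge1$ we may replace $M$ by $\omega_{j-1}$. By Lemma \ref{lem:hom}(ii), $W_k$ satisfies the same bound as $H_k$. We now sum over $j$. The inequalities $r_j^{2s}\le r_j^\alpha$ and $\ell_\la(r_j)\ge r_j\ell_\la(y)/y$ give \eqref{eq:lin1}, and $\ell_\la(r_j)\ge r_j^2$ gives \eqref{eq:lin2}. Continuity follows from \eqref{eq:path}.

\emph{Step 3.} Let $f$ be continuous at $\xi_0$. Subtracting $f(\xi_0)y^{2s}/(2s)$ from $U$, we may assume $\omega_j\to0$. Then
\[
y^a|\partial_yU(\xi_0,y)|\le CMy^{2-2s}+C\sum_{j=1}^k(r_k/r_j)^{2-2s}\omega_{j-1}\to0\qquad\text{as }y\to0.
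\]
The qualitative statements extend to all of $\QQ_1$ by scaling.
\end{proof}

\section{Barriers for small potentials}\label{sec:barriers}

In this section we determine what is left of the boundary condition when the potential tends to zero with no control on its derivative. We fix $\gamma\in[0,1]$.

\begin{defn}\label{def:profile}
A pair $(V,\la)$, with $V$ continuous on $\{y\ge0\}$, is a \emph{limit profile} if $V$ is the locally uniform limit of $(\la_k,\beta_k)$-solutions $V_k$ with $\la_k\to\la$ and $[\Phi_k]_\gamma\to0$. The domains of the $V_k$ must eventually contain every compact subset of $\{y\ge0\}$.
\end{defn}

By Lemma \ref{lem:hom}(ii), the convergence is smooth in $\{y>0\}$ and $\LL_\la V=0$ there. The class of limit profiles is invariant under \eqref{eq:scaling}. By a diagonal argument, it is closed under locally uniform convergence of $V$ together with convergence of $\la$.

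\begin{prop}\label{prop:visc}
Let $(V,\la)$ be a limit profile, let $c>0$, and let $\varphi=\varphi(\xi)$ be $C^2$ near $0$. Assume that $v(0)=\varphi(0)$ and
\begin{equation}\label{eq:touch}
V(\xi,y)\ge\varphi(\xi)+cy^{2s}\qquad\text{near the origin}.
\end{equation}
Then

\noindent{\rm(i)} $\nabla_x\varphi(0)=0$ and $\la\,\partial_t\varphi(0)=0$;

\noindent{\rm(ii)} $\partial_t\varphi(0)\ge0$.
\end{prop}

The proof follows the perturbed test function idea of Evans \cite{E89}: we correct the right-hand side of \eqref{eq:touch} into a subsolution for $\beta_k$. We build the correctors by minimization, so their size is controlled by $\Phi_k$ alone. Since $\beta_k$ is not monotone, we compare by sliding, as in \cite{BN}.

The argument takes place in $\QQ_1$, where $|V_k|\le M$ for some $M$. We multiply $\beta_k$ by a cut-off that equals $1$ on $[-M,M]$ and vanishes outside a sufficiently thin neighbourhood of this interval, and we add a constant to $\Phi_k$. In this way we may assume that
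\begin{equation}\label{eq:small}
\beta_k\text{ is bounded and continuous},\qquad0\le\Phi_k\le\omega_k,\qquad\omega_k\to0.
\end{equation}

We call $G$ a \emph{strict $(\la,\beta)$-subsolution} if it is continuous, it is $C^2$ with $\LL_\la G>0$ for $y>0$, and $\lim_{y\to0^+}y^a\partial_yG>\beta(G)$ at every point of $\{y=0\}$ in its domain.

\begin{lem}\label{lem:contact}
Let $U$ be a $(\la,\beta)$-solution and $G$ a strict $(\la,\beta)$-subsolution in a relatively open subset of $\{y\ge0\}$. Then $U-G$ has no local minimum with value $0$. If $\la=0$, the same is true for minima taken with respect to present and earlier times only.
\end{lem}

\begin{proof}
At such a minimum with $y>0$ we would have $\LL_\la(U-G)\ge0$, which is false. At such a minimum with $y=0$ we have $\beta(U)=\beta(G)$. Hence $\lim y^a\partial_y(U-G)<0$ by Proposition \ref{prop:linear}, and $U-G<0$ just above the point.
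\end{proof}

The next lemma provides a monotone corrector in one tangential variable.

\begin{lem}\label{lem:1D}
Assume \eqref{eq:small}. Let $A\ge1$, $h:=1/(2A)$ and $g(\rho):=2\rho-(e^{A\rho}-1)/A$. For large $k$ there are continuous functions $g_k(\rho,y)$ on $(-\frac h2,\frac h2)\times[0,1)$, smooth for $y>0$, such that $g_k\to g$ uniformly and, pointwise,
\begin{equation}\label{eq:1D}
\partial_\rho g_k\ge0,\qquad\partial_{\rho\rho}g_k-A\partial_\rho g_k+\cB g_k=-2A,\qquad\partial_y^ag_k=\beta_k(g_k).
\end{equation}
\end{lem}

\begin{proof}
Note that $g''-Ag'=-2A$, and that $0<g'<2$ on $[-h,h]$. Let $R:=(-h,h)\times(0,1)$. We minimize
\[
J(F):=\int_Re^{-A\rho}y^a\big(|\nabla F|^2-4AF\big)\rd\rho\rd y+\int_{-h}^he^{-A\rho}\Phi_k(F(\rho,0))\rd\rho
\]
among $F\in H^{1,a}(R)$ with $g(-h)\le F\le g(h)$ and $F(\pm h,\cdot)=g(\pm h)$. The set of minimizers is nonempty and weakly compact. Let $g_k$ be one with the least value of $\int_Ry^aF$.

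\emph{Monotonicity.} We use the minimal minimizer argument, see for instance \cite{CL}. Extend $g_k$ by $g(\pm h)$ for $\pm\rho>h$, and let $g_k^\sigma:=g_k(\cdot+\sigma,\cdot)$ with $\sigma>0$. A translation only multiplies the weight by a constant, so $g_k^\sigma$ minimizes the analogous problem on $(-h-\sigma,h-\sigma)$. The function $\min\{g_k,g_k^\sigma\}$ is admissible for the original problem, and $\max\{g_k,g_k^\sigma\}$ for the translated one. On $(-h-\sigma,h)$, the sum of their energies equals the sum of the energies of $g_k$ and $g_k^\sigma$. Hence both are minimizers. The choice of $g_k$ forces $\min\{g_k,g_k^\sigma\}=g_k$.

\emph{Convergence.} The function $g$ is the critical point of the first integral in $J$. Therefore $J(g_k)\le J(g)$ gives
\[
\int_Re^{-A\rho}y^a|\nabla(g_k-g)|^2\le C\omega_k.
\]
So $g_k\to g$ in $H^{1,a}(R)$. Since $y^{-a}$ is integrable, $g_k(\cdot,y)\to g$ in $L^2(-h,h)$, uniformly in $y$. If $g_k-g\ge\eta>0$ at $(\rho_0,y)$, then $\rho_0\le h-\eta/2$, and by monotonicity $g_k-g\ge\eta/2$ on $(\rho_0,\rho_0+\eta/4)\times\{y\}$. A symmetric argument applies to $g-g_k$. Hence the convergence is uniform.

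\emph{Equation.} For large $k$ the constraints are thus inactive in $\{|\rho|<h/2\}$, and the equations in \eqref{eq:1D} hold weakly there. Put $\mu=1/(1+A)$ and $t=\mu\rho$. Then $g_k-g$ is a solution to \eqref{eq:lin} with parameter $\mu$, independent of $x$, with bounded datum $\beta_k(g_k)$. Proposition \ref{prop:linear} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:visc}(i)]
For $p=(p_x,p_t)$ write $|p|_\la^2:=|p_x|^2+\la^2p_t^2$. Let $p:=D\varphi(0)$ and assume that $|p|_\la>0$. After an affine change of $V$, we have $\varphi(0)=0$ and $|p|_\la=1$.

\emph{Step 1: an adapted distance function.} Choose $A_0$ so that $\psi(\xi):=p\cdot\xi-A_0|\xi|^2$ satisfies $\varphi\ge\psi+2|\xi|^2$ near $0$. For $\mu$ close to $\la$, consider the Cauchy problem
\[
|D\rho_\mu|_\mu=1,\qquad\rho_\mu=0\ \text{ on }\{\psi=0\},\qquad D\rho_\mu(0)=p/|p|_\mu.
\]
It is noncharacteristic because $|p|_\mu>0$. The method of characteristics \cite[Section 3.2]{EPDE}, with $\mu$ as an additional variable, gives a solution that is smooth in $(\xi,\mu)$ near $(0,\la)$.

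Near $0$, the functions $\psi$ and $\rho_\la$ have the same zero set, and their differentials agree at $0$. Thus $\psi=\rho_\la(1+O(|\xi|))$, and so $\psi\ge\rho_\la-A_1\rho_\la^2-|\xi|^2$ for some $A_1$. Fix $A\ge\max\{1,4A_1\}$ such that $A\ge|T_\mu\rho_\mu|$ near $(0,\la)$, and let $g,h,g_k$ be as in Lemma \ref{lem:1D}. Since $g(\rho)=\rho-\frac A2\rho^2+O(\rho^3)$, we have $\varphi\ge g(\rho_\la)+|\xi|^2$ near $0$.

Set $q(y):=\frac c2y^{2s}+\frac{2A}{1+a}y^2$ and $\cO:=\{|\xi|\le r,\ 0\le y\le r\}$. For small $r$ we have $|\rho_\la|<h/4$ in $\cO$ and, since $2s<2$,
\begin{equation}\label{eq:gap1}
V\ge g(\rho_\la)+q+|\xi|^2+\tfrac c4y^{2s}\qquad\text{in }\cO.
\end{equation}

\emph{Step 2: sliding.} For $|\sigma|\le h/8$ and large $k$, define
\[
G_k^\sigma(\xi,y):=g_k\big(\rho_{\la_k}(\xi)+\sigma,\,y\big)+q(y).
\]
By \eqref{eq:1D}, $|D\rho_{\la_k}|_{\la_k}=1$ and $\cB q=4A$, we have
\[
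\LL_{\la_k}G^\sigma_k=(A+T_{\la_k}\rho_{\la_k})\,\partial_\rho g_k+2A>0,\qquad\partial_y^aG^\sigma_k=\beta_k(G_k^\sigma)+cs.
\]
So $G_k^\sigma$ is a strict $(\la_k,\beta_k)$-subsolution. Moreover $G^\sigma_k\to g(\rho_\la+\sigma)+q$, uniformly in $\cO$ and in $\sigma$. By \eqref{eq:gap1}, we can fix $\sigma_0>0$ so small that, for large $k$:
\begin{itemize}
\item $V_k>G_k^\sigma$ on $\cO\cap(\{|\xi|=r\}\cup\{y=r\})$ for all $|\sigma|\le\sigma_0$;
\item $V_k>G_k^{-\sigma_0}$ in $\cO$;
\item $V_k<G_k^{\sigma_0}$ at the origin.
\end{itemize}
Hence $\min_\cO(V_k-G^\sigma_k)=0$ for some $|\sigma|<\sigma_0$, and the minimum is attained where $|\xi|<r$ and $y<r$. This contradicts Lemma \ref{lem:contact}.
\end{proof}

When $\la=0$ the time direction is characteristic, and the construction above is not available. We use instead a barrier that is almost stationary and then drops.

\begin{proof}[Proof of Proposition \ref{prop:visc}(ii)]
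Assume that $\partial_t\varphi(0)<0$. By part (i), $\la=0$ and $\nabla_x\varphi(0)=0$. After an affine change of $V$, we have $v(0)=0$ and, for some $A_0>0$,
\begin{equation}\label{eq:touch2}
V\ge-t-A_0|\xi|^2+cy^{2s}\qquad\text{near the origin}.
\end{equation}

\emph{Step 1: the unperturbed barrier.} Define $A_1$ by $2(1+a)A_1=1+2N(A_0+1)$. Choose $r\in(0,1)$ so small that \eqref{eq:touch2} and $A_1y^2\le\frac c4y^{2s}$ hold for $|x|,|t|,y\le r$. Then choose $\tau\in(0,\frac14)$ with $A_0\tau\le\frac14$ and $2\tau\le\min\{r^2,\frac c4r^{2s}\}$. Let $\kappa$ be smooth and nonincreasing, with $\kappa=\tau/4$ on $(-\infty,\tau/2]$ and $\kappa=-2\tau$ on $[\tau,\infty)$. Set
\[
\Gamma(X,t):=\kappa(t)-(A_0+1)|x|^2+\tfrac c2y^{2s}+A_1y^2.
\]
Then $\partial_y^a\Gamma=cs$. Since $\la_k\to0$, we also have $\LL_{\la_k}\Gamma=1+\la_k^2\kappa''-(1-\la_k)\kappa'>0$ for large $k$.

In $\cO:=\{|x|\le r,\ 0\le y\le r,\ |t|\le\tau\}$ we have
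\[
V(X,t)-\Gamma(X,t')\ge-t-\tfrac\tau4-\kappa(t')+|x|^2+\tfrac c4y^{2s}\qquad\text{for all }t'\in\RR.
\]
Consequently, for $(X,t)\in\cO$,
\begin{equation}\label{eq:gap2}
V(X,t)-\Gamma(X,t')\ge\tfrac\tau2\qquad\text{if }|x|=r,\ \text{ or }y=r,\ \text{ or }t=-\tau,\ \text{ or }t'\ge\tau.
\end{equation}

\emph{Step 2: a stationary corrector.} Let
\[
\pi_k(z):=cs\big(\sqrt{1+z^2}-1\big)+M_k\Big(\sqrt{1+z_+^2}-1\Big),
\]
with $M_k$ so large that $\pi_k'\ge2\|\beta_k\|_{L^\infty}$ on $[\tau/4,\infty)$. The derivative $\pi_k'$ is continuous and bounded, and $\pi_k'\ge-cs$. For $W\in H^{1,a}(B_1\times(0,1))$ set
\[
J_t(W):=\int_{B_1\times(0,1)}y^a|\nabla W|^2\rd X+\int_{B_1}\big[\pi_k(w)+\Phi_k(\Gamma(x,0,t)+w)\big]\rd x.
\]
We have $J_t=J_0$ for $t\le\tau/2$, and $|J_t-J_0|\le\omega_k$ for all $t$. By the Poincar\'e inequality, $J_0$ is coercive. It therefore has a minimizer $\overline W_k$, with no boundary values prescribed, and $m_k:=J_0(\overline W_k)\le J_0(0)\le\omega_k$. By the choice of $M_k$, replacing $W$ with $\min\{W,\tau/4\}$ does not increase any $J_t$. So we may assume $\overline W_k\le\tau/4$.

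\emph{Step 3: the case $\la_k>0$.} Let $\mathsf e(t):=\exp(-(1-\la_k)t/\la_k^2)$, and let $W_k$ minimize
\[
\int_{-1}^1\mathsf e(t)\Big[\la_k^2\int_{B_1\times(0,1)}y^a|\partial_tW|^2\rd X+J_t(W(t))\Big]\rd t
\]
in $H^{1,a}(\QQ_1)$. As before, we may assume $W_k\le\tau/4$. Comparison with $\overline W_k$ gives
\[
\int_{-1}^1\mathsf e(t)\big[J_0(W_k(t))-m_k\big]\rd t\le2\omega_k\int_{\tau/2}^1\mathsf e(t)\rd t\le2\omega_k\,\mathsf e(\tau/2).
\]
The integrand on the left is nonnegative and $\mathsf e$ is nonincreasing. Therefore
\begin{equation}\label{eq:Wsmall}
\int_{-1}^{\tau/2}\!\!\int_{B_1}\pi_k(w_k)\rd x\rd t\le\int_{-1}^{\tau/2}J_0(W_k(t))\rd t\le4\omega_k.
\end{equation}
The Euler-Lagrange equations are $\LL_{\la_k}W_k=0$ and $\partial_y^aW_k=\beta_k(\Gamma+w_k)+\frac12\pi_k'(w_k)$. By Proposition \ref{prop:linear}, $W_k$ is continuous and they hold pointwise. Hence $G_k:=\Gamma+W_k$ satisfies $\partial_y^aG_k\ge\beta_k(G_k)+cs/2$, and it is a strict $(\la_k,\beta_k)$-subsolution in $\QQ_1$.

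We slide in time: let $G_k^\sigma(X,t):=G_k(X,t+\sigma)$ for $\sigma\in[0,2\tau]$, and let $k$ be large. By \eqref{eq:gap2} and $W_k\le\tau/4$, we have $V_k>G_k^{2\tau}$ in $\cO$. For the same reason, $V_k>G_k^\sigma$ for every $\sigma$ on the part of $\cO$ where $|x|=r$, $y=r$ or $|t|=\tau$. By Lemma \ref{lem:contact}, the continuous function $\sigma\mapsto\min_\cO(V_k-G_k^\sigma)$ never vanishes. At $\sigma=0$ we get
\begin{equation}\label{eq:above}
V_k>\Gamma+W_k\qquad\text{in }\cO.
\end{equation}

\emph{Step 4: the case $\la_k=0$.} Take $W_k:=\overline W_k$, which satisfies \eqref{eq:Wsmall}. The function $\Gamma(X,0)+\overline W_k(X)$ is a stationary strict subsolution. By \eqref{eq:gap2}, for large $k$ it lies strictly below $V_k$ where $|x|=r$, $y=r$ or $t=-\tau$. Lemma \ref{lem:contact} excludes a first contact time. Since $\Gamma\le\Gamma(\cdot,0)$, \eqref{eq:above} holds again.

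\emph{Step 5.} By \eqref{eq:Wsmall}, $w_k\to0$ in measure in $B_1\times(-1,\tau/2)$. Passing to the limit in \eqref{eq:above} and using continuity, we obtain $0=v(0)\ge\kappa(0)=\tau/4$, a contradiction.
\end{proof}

\section{Uniform H\"older estimates}\label{sec:holder}

We now prove the following scale-invariant form of Theorem \ref{thm:local}.

\begin{prop}\label{prop:holder}
Let $\gamma\in[0,1]$ and $\alpha\in(0,1)$ with $\alpha\le\alpha_\gamma$. There is $C=C(N,a,\gamma,\alpha)$ such that every $(\la,\beta)$-solution $U$ in $\QQ_1$ satisfies
\[
\cN_{\alpha,\la}U\le C\Big(\|U\|_{L^{2,a}(\QQ_1)}+[\Phi]_\gamma^{1/(2-\gamma)}\Big)\qquad\text{in }\QQ^\la_{1/4}\cap\{y>0\}.
\]
\end{prop}

We argue by blow-up, in the manner of Simon \cite{Si}, and so we need a Liouville theorem. Its proof uses the doubling of variables of Ishii and Lions \cite{IL}. It is known from \cite{IS}, and from \cite{PT} for nonlocal operators, that this method needs the equation only where the gradient does not vanish.

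\begin{lem}\label{lem:liouville}
Let $0<\alpha<\min\{1,2s\}$, and let $(V,\la)$ be a limit profile such that
\begin{equation}\label{eq:norm}
|V(Z)-V(Z')|\le d_\la(Z,Z')^\alpha\qquad\text{for all }Z,Z'.
\end{equation}
Then $V$ is constant.
\end{lem}

\begin{proof}
We call a limit profile \emph{normalized} if it satisfies \eqref{eq:norm}. This property is preserved by \eqref{eq:scaling} with $h=\pm r^\alpha$. The normalized profiles vanishing at the origin form a compact family. We use the operators $P_\tau$, $\cP$ and $\cI$ of Appendix \ref{app:poisson}. By Lemma \ref{lem:poisson}, $V=\cP v$.

\emph{Step 1: extremal pairs.} Assume that $v$ is not constant. Fix $\Lambda\ge1$ and set
\[
\varrho_\la(\xi):=\big(|x|^4+\Lambda^4\theta_\la(t)^4\big)^{1/4},\qquad L:=\sup_{\xi\ne\xi'}\frac{v(\xi)-v(\xi')}{\varrho_\la(\xi-\xi')^\alpha}\in(0,1].
\]
The function $\varrho_\la$ is $C^2$ away from $0$. Indeed $\theta_0(t)^4=t^2$, while for $\la>0$ the function $\theta_\la(t)^4$ is $t^4$ times a smooth function of $|t|$.

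Take a maximizing sequence $(\xi_j,\xi_j')$, and rescale around $\xi_j'$ with $r=\varrho_\la(\xi_j-\xi'_j)$, $h=r^\alpha$ and $b=v(\xi_j')$. In the limit we obtain a normalized profile $(W,\mu)$ and a point $\bar\xi=(\bar x,\bar t)$ such that, with $\phi:=L\varrho_\mu^\alpha$,
\[
\varrho_\mu(\bar\xi)=1,\qquad w(0)=0,\qquad w(\bar\xi)=L,\qquad w(\xi)-w(\xi')\le\phi(\xi-\xi')\quad\text{for all }\xi,\xi'.
\]
We claim that
\begin{equation}\label{eq:claim}
\bar x=0\qquad\text{and}\qquad\mu=0.
\end{equation}
Suppose not. Then $|D\phi(\bar\xi)|_\mu>0$. Define
\[
w_0(\xi):=w(\xi),\quad w_1(\xi):=w(\bar\xi+\xi)-L,\quad\phi_0(\xi):=L-\phi(\bar\xi-\xi),\quad\phi_1(\xi):=\phi(\bar\xi+\xi)-L.
\]
All four functions vanish at $0$, and $\phi_0\le w_0$, $w_1\le\phi_1$, $w_1\le w_0$. Moreover $D\phi_0(0)=D\phi_1(0)=D\phi(\bar\xi)$. Let $0\le\zeta_\delta\le1$ be a smooth cut-off supported in $\{|\xi|<\delta\}$ and equal to $1$ near $0$. Set $F_i:=\zeta_\delta\phi_i+(1-\zeta_\delta)w_i$.

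If $\cI F_0>0$, Lemma \ref{lem:poisson} (with parameter $\mu$) gives $W=\cP w\ge\cP F_0\ge\phi_0+cy^{2s}$ near the origin, for some $c>0$. This contradicts Proposition \ref{prop:visc}(i). So $\cI F_0\le0$. The same argument for the profile $L-W(\bar\xi+\cdot,\cdot)$ gives $\cI F_1\ge0$. Hence $\cI(F_0-F_1)\le0$.

Now $F_0-F_1\ge-C\min\{|\xi|^2,1\}$ with $C$ independent of small $\delta$, and $F_0-F_1\to w_0-w_1$ pointwise as $\delta\to0$. By Fatou's lemma,
\[
\int_0^\infty P_\tau(w_0-w_1)(0)\,\frac{{\rm d}\tau}{\tau^{1+s}}\le0.
\]
Since $w_0-w_1$ is continuous and nonnegative, it vanishes on $\{t\le0\}$. That is, $w(\xi+\bar\xi)=w(\xi)+L$ there. Starting from a point with $t\le-n$ and iterating $n$ times, we get $nL\le d_\mu(n\bar\xi,0)^\alpha\le n^\alpha$. This is false for large $n$, and \eqref{eq:claim} is proved.

\emph{Step 2: if $\la=0$, then $V$ does not depend on $x$.} Otherwise $v$ depends on $x$, because $V=\cP v$. Then $L$ is bounded below by a positive number independent of $\Lambda$. On the other hand, \eqref{eq:claim} and \eqref{eq:norm} give $L=w(\bar\xi)\le\theta_0(\bar t)^\alpha=\Lambda^{-\alpha}$. This is impossible for large $\Lambda$.

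\emph{Step 3: if $\la=0$, then $V$ is constant.} By Step 2, $V=V(y,t)$ and $\partial_tV=\cB V$. Let $\nu:=\alpha/(2s)\in(0,1)$ and
\[
S:=\sup_{t\in\RR,\ 0\le y_1<y_2}\frac{|V(y_2,t)-V(y_1,t)|}{(y_2^{2s}-y_1^{2s})^\nu}.
\]
By \eqref{eq:norm} and Lemma \ref{lem:hom}(ii), $|\partial_yV|\le Cy^{\alpha-1}$. So the quotient is at most $C(1-\vartheta^\alpha)(1-\vartheta^{2s})^{-\nu}$, where $\vartheta=y_1/y_2$. This expression is bounded, and tends to $0$ as $\vartheta\to1$.

Suppose that $S>0$. Rescale a maximizing sequence with $r=y_2$, changing sign if necessary. We obtain a normalized profile $(W,0)$, independent of $x$, whose quotients are all at most $S$, and a point $y_1\in[0,1)$ with
\[
W(1,0)-W(y_1,0)=S(1-y_1^{2s})^\nu.
\]
For a smooth $F$ we have $\cB[F(y^{2s})]=4s^2y^{4s-2}F''(y^{2s})$. The function $W(y,0)-S(y^{2s}-y_1^{2s})^\nu$ has a maximum at $y=1$, so
\[
\partial_tW(1,0)=\cB W(1,0)<0.
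\]

Assume first that $y_1>0$. The function $W(y,0)+S(1-y^{2s})^\nu$ has a minimum at $y_1$, so $\partial_tW(y_1,0)>0$. But $W(1,t)-W(y_1,t)$ has a maximum at $t=0$, a contradiction.

Assume now that $y_1=0$. For $y\le1$ we have
\[
W(y,t)\ge W(1,t)-S(1-y^{2s})^\nu\ge\varphi(t)+S\nu y^{2s},\qquad\varphi(t):=W(1,t)-S,
\]
with equality at the origin. Since $\varphi'(0)<0$, this contradicts Proposition \ref{prop:visc}(ii).

Hence $S=0$. Then $\partial_yV=0$ and $\partial_tV=\cB V=0$.

\emph{Step 4: general $\la$.} If $v$ were not constant, Step 1 would produce a nonconstant normalized profile with $\mu=0$, against Step 3. So $v$ is constant, and so is $V=\cP v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:holder}]
If $\gamma=1$, then $\|\beta\|_{L^\infty}=\frac12[\Phi]_1$ and the claim follows from \eqref{eq:lin1}. Let $\gamma<1$, so that $\alpha<2s$. By \eqref{eq:scalePhi} with $r=1$, we may assume $\|U\|_{L^{2,a}(\QQ_1)}\le1$ and $[\Phi]_\gamma\le1$. Lemma \ref{lem:hom}(ii), rescaled with $r=y$, gives the rough bound
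\begin{equation}\label{eq:rough}
\cN_{\alpha,\la}U\le Cy^{-\alpha}\big(y^{N+1+a}\ell_\la(y)\big)^{-1/2}\le Cy^{-m}\quad\text{in }\QQ^\la_{1/2}\cap\{y>0\},\qquad m:=N+4.
\end{equation}
Let $\delta(Z):=\frac12-d_\la(Z,0)$, and let $S$ be the supremum of $\delta^m\cN_{\alpha,\la}U$ over $\QQ^\la_{1/2}\cap\{y>0\}$. It is finite by Proposition \ref{prop:linear}. It suffices to bound $S$ by a constant depending only on $N,a,\gamma,\alpha$.

Suppose instead that $S_k\to\infty$ for a sequence of $(\la_k,\beta_k)$-solutions $U_k$. Choose $Z_k=(\xi_k,y_k)$ such that $\delta_k:=\delta(Z_k)$ and $n_k:=\cN_{\alpha,\la_k}U_k(Z_k)$ satisfy $\delta_k^mn_k\ge S_k/2$. Then $n_k\to\infty$, and $\delta_k/y_k\to\infty$ by \eqref{eq:rough}. Where $d_{\la_k}(Z,Z_k)<\delta_k/2$ we have $\delta\ge\delta_k/2$, and so $\cN_{\alpha,\la_k}U_k\le2^{m+1}n_k$.

Define $V_k$ by \eqref{eq:scaling}, centred at $\xi_k$, with $r=y_k$, $h=n_ky_k^\alpha$ and $b=u_k(\xi_k)$. Let $\mu_k$ be its parameter. Then
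\[
v_k(0)=0,\qquad\big(|\nabla V_k|+|\partial_tV_k|\big)(0,1)=1,\qquad\cN_{\alpha,\mu_k}V_k\le2^{m+1}\ \text{ in }\QQ^{\mu_k}_{\delta_k/(2y_k)}\cap\{y>0\}.
\]
By \eqref{eq:scalePhi} and $\alpha\le\alpha_\gamma$, the potential of $V_k$ satisfies
\[
[\tilde\Phi_k]_\gamma\le y_k^{2s-\alpha(2-\gamma)}n_k^{\gamma-2}\le n_k^{\gamma-2}\to0.
\]
By \eqref{eq:path}, a subsequence converges to a limit profile $(V,\mu)$, a multiple of which satisfies \eqref{eq:norm}. By Lemma \ref{lem:liouville}, $V$ is constant. But the convergence is smooth in $\{y>0\}$, so $|\nabla V|+|\partial_tV|=1$ at $(0,1)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Around each point of $\overline{\QQ_{1/2}}\cap\{y=0\}$, use the last part of Remark \ref{rem:scaling} with $r=\frac14$, $h=1$ and $b=0$. The time factor $\sqrt\vep\,r+r^2$ lies in $[\frac1{16},\frac5{16}]$. Recall that $\theta_\la(t)\le|t|^{1/2}$ for $|t|\le1$. Hence Proposition \ref{prop:holder} and \eqref{eq:path} bound the $C^{\alpha,\alpha/2}$ seminorm of $U$ in a neighbourhood whose size is independent of $\vep$. The supremum of $|U|$ there is bounded by this seminorm and the $L^{2,a}$ norm. Away from $\{y=0\}$ we use Lemma \ref{lem:hom}(ii). A finite covering completes the proof.
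\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:limit}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $U=U_\vep$ and assume $[\Phi]_\gamma<\infty$. Choose $R$ so that $K\subset\cC:=\{|x|<R,\ 0\le y<R,\ 1/R<t<R\}$. By Proposition \ref{prop:energy}, $\|U\|_{L^{2,a}(\cC)}\le C_RE_0^{1/2}$. It is therefore enough to show that
\begin{equation}\label{eq:cover}
\|U\|_{C^{\alpha,\alpha/2}(K)}\le C\Big(\|U\|_{L^{2,a}(\cC)}+[\Phi]_\gamma^{1/(2-\gamma)}\Big).
\end{equation}
For weak solutions to \eqref{eq:Peps} in $\cC$ and any compact $K\subset\cC$, this follows from the covering argument just used, with $r$ small depending on $K$. Since $\Phi$ need not be differentiable, we approximate the given minimizer by such solutions.

The functions $v\mapsto\inf_z\{\Phi(v+z)+j|z|\}$ are $j$-Lipschitz and increase to $\Phi$. Mollifying them at scale $j^{-2}$, we get smooth $\Phi_j$ with bounded derivative such that
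\[
0\le\Phi_j\le\Phi+\tfrac1j,\qquad[\Phi_j]_\gamma\le[\Phi]_\gamma,\qquad\liminf_j\Phi_j(v_j)\ge\Phi(v)\ \text{ whenever }v_j\to v.
\]
Let $\cC'$ be defined like $\cC$, but with $0\le y<2R$. Let $\EE'$ and $\EE_j'$ be the functional \eqref{eq:E} restricted to $\cC'$, with potentials $\Phi$ and $\Phi_j$. Let $U_j$ minimize
\[
\EE'_j(W)+\int_{\cC'\setminus\cC}(W-U)^2
\]
among $W\in H^{1,a}(\cC')$ with $W=U$ on $\partial\cC'\cap\{y>0\}$. The penalization vanishes in $\cC$. So $U_j$ is a weak solution there, with reaction $\Phi_j'/2$, and it satisfies \eqref{eq:cover}.

Comparison with $U$ shows that $\{U_j\}$ is bounded in $H^{1,a}(\cC')$. Along a subsequence, $U_j\to\overline U$ weakly in $H^{1,a}$, strongly in $L^{2,a}$, and a.e.\ on $\{y=0\}$. By lower semicontinuity, Fatou's lemma and the minimality of $U$,
\[
\EE'(\overline U)+\int_{\cC'\setminus\cC}(\overline U-U)^2\le\limsup_j\EE_j'(U)\le\EE'(U)\le\EE'(\overline U).
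\]
Thus $\overline U$ also minimizes $\EE'$, and $\overline U=U$ in $\cC'\setminus\cC$. In the connected set $\cC'\cap\{y>0\}$, both functions solve the first equation in \eqref{eq:Peps}, which is elliptic with analytic coefficients. So they are real analytic there, and $\overline U=U$. We can now pass to the limit in \eqref{eq:cover}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Fix a continuous $\beta$ as in \eqref{eq:beta} with $\beta(\frac12)>0$. For $\delta\in(0,1)$ set
\[
\beta_\delta(v):=\tfrac12\delta^{\gamma-1}\beta(v/\delta)+\big(1-\tfrac12\delta^\gamma\big)\beta(v),\qquad r:=\delta^{1/\alpha_\gamma},\qquad\vep:=r^2.
\]
Each $\beta_\delta$ satisfies \eqref{eq:beta}, and $\Phi_\delta(v):=2\int_0^v\beta_\delta$ satisfies $[\Phi_\delta]_\gamma\le2[\Phi]_\gamma$. Fix a smooth, compactly supported $U_0$ with $u_0=2$ on one ball in $B_1$ and $u_0=-1$ on another. Then $E_0$ is bounded independently of $\delta$. Let $U_\delta$ be a corresponding minimizer. It is continuous for $t>0$ by part (i).

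We first find a point where $u_\delta=\delta/2$. Let $\tau\ge\vep$. By Proposition \ref{prop:energy}, there is $t_\delta\in(\tau,2\tau)$ such that $W:=U_\delta(t_\delta)-U_0$ satisfies $\|W\|^2_{L^{2,a}}\le C\tau$ and $\|\nabla W\|^2_{L^{2,a}}\le C$. The trace inequality
\[
\|w\|^2_{L^2(\RR^N)}\le C\big(h^{-1-a}\|W\|^2_{L^{2,a}}+h^{1-a}\|\partial_yW\|^2_{L^{2,a}}\big),
\]
with $h=\sqrt\tau$, gives $\|w\|^2_{L^2}\le C\tau^s$. Fix $\tau$ small, independently of $\delta$. Then, for small $\delta$, the function $u_\delta(\cdot,t_\delta)$ takes in $B_1$ both a negative value and a value larger than $1$. Hence $u_\delta(x_\delta,t_\delta)=\delta/2$ for some $x_\delta\in B_1$.

Let $K:=\overline{B_2}\times[0,1]\times[\tau/2,3\tau]$, and suppose that $\|U_\delta\|_{C^{\alpha,\alpha/2}(K)}\le C$ along a sequence $\delta\to0$. The functions
\[
V_\delta(x,y,t):=\delta^{-1}U_\delta(x_\delta+rx,ry,t_\delta+r^2t)-\tfrac12
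\]
satisfy $|V_\delta|\le Cr^{\alpha-\alpha_\gamma}\to0$ in $\QQ_1$. They solve the first equation in \eqref{eq:Peps} with $\vep=1$. Since $r^{2s}=\delta^{2-\gamma}$, we also have $\partial_y^aV_\delta\ge\frac12\beta(\frac12+v_\delta)$. Take $0\le\eta\in C_c^\infty(\QQ_1)$, positive at the origin and independent of $y$ for small $y$. Then
\[
\tfrac12\int_{\{y=0\}}\beta(\tfrac12+v_\delta)\,\eta\le\int_{\QQ_1}y^aV_\delta\big(\partial_{tt}\eta+\partial_t\eta+\Delta_x\eta+\cB\eta\big)\to0.
\]
This contradicts $\beta(\frac12)>0$.
\end{proof}

\begin{rem}\label{rem:higher}
Let $\gamma=1$. The approximation used for part (i) also shows that every minimizer satisfies \eqref{eq:lin2} on compact sets, with $M=E_0^{1/2}+[\Phi]_1$ and a constant independent of $\vep$. The bounds for $\partial_yU_\vep$ and $\partial_tU_\vep$ give a uniform $C^s$ estimate in time, by the argument used for \eqref{eq:path}. If $a<0$, then \eqref{eq:path} applied to $\nabla U_\vep$, with $\la=0$ and exponent $2s-1=-a$, bounds $\nabla U_\vep$ uniformly in $C^{-a,-a/2}$. If $a=0$, we get $|\nabla U_\vep|\le CM(1+|\log y|)$.

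The total exponent $1-a$ cannot be improved even for fixed $\vep$. Indeed, if $\beta$ is continuous and $\beta(u_\vep(\xi))\ne0$, Proposition \ref{prop:linear} gives $U_\vep(\xi,y)-u_\vep(\xi)\sim\beta(u_\vep(\xi))\,y^{1-a}/(1-a)$ as $y\to0$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
We have $0\le\Phi_k\le\chi_{(0,\infty)}$. By Theorem \ref{thm:main} with $\gamma=0$ and Proposition \ref{prop:energy}, a subsequence converges to some $U\in\UU_0\cap C^{s,s/2}_{loc}$, locally uniformly and weakly in $H^{1,a}$ on bounded cylinders. We may also assume $\Phi_k(u_k)\overset{*}{\rightharpoonup}\chi$. The bounds on $\chi$ follow from the uniform convergence.

Testing \eqref{eq:Peps} with a cut-off $\zeta\ge0$ shows that $\beta_k(u_k)$ is locally bounded in $L^1$. Along a further subsequence it converges to a nonnegative measure supported in $\{u=0\}$. Passing to the limit in the weak formulation gives the equation for $U$ and identifies this measure with $\partial_y^aU$. Next we test with $(U_k-U)\zeta$. The $L^1$ bound, the energy bounds and the uniform convergence give $\int y^a\zeta\,\nabla U_k\cdot\nabla(U_k-U)\to0$. Hence $\nabla U_k\to\nabla U$ in $L^{2,a}_{loc}$.

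Finally, define competitors by $W(x+\sigma e^{t/\vep_k}\Psi(X,t),y,t)=U_k(x,y,t)$, and differentiate their energy at $\sigma=0$. This gives \eqref{eq:domvar} for $U_k$ and $\Phi_k(u_k)$, with the additional term
\[
\vep_k\int y^a\big(|\partial_tU_k|^2\dv_x\Psi-2\,\partial_tU_k\,\nabla_xU_k\cdot\partial_t\Psi\big)\rd X\rd t
\]
on the left. This term is $O(\vep_k)$ by Proposition \ref{prop:energy}. The other terms pass to the limit, because $\nabla U_k$ converges strongly and $\partial_tU_k$ weakly.
\end{proof}

\appendix

\section{}\label{app:poisson}

We record the semigroup extension formula of Stinga and Torrea \cite{ST10,ST17} for $T_\la$, in the form needed above. Fix $\la\in[0,1]$ and $0<\alpha<\min\{1,2s\}$. Let $\mathcal G$ be the standard Gaussian measure on $\RR^N\times\RR$. For continuous $F$ with $|F(\xi)|\le C(1+d_\la(\xi,0)^\alpha)$, set
\begin{gather*}
P_\tau F(\xi):=\int F(\xi+\xi_\tau)\rd\mathcal G(z,z'),\qquad\xi_\tau:=\big(\sqrt{2\tau}\,z,\ \la\sqrt{2\tau}\,z'-(1-\la)\tau\big),\\
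\cP F(\xi,y):=\int_0^\infty k(y,\tau)P_\tau F(\xi)\rd\tau,\qquad k(y,\tau):=c_s\frac{y^{2s}e^{-y^2/(4\tau)}}{\tau^{1+s}}.
\end{gather*}
The constant $c_s$ is chosen so that $\int_0^\infty k\rd\tau=1$. The semigroup $P_\tau$ has generator $T_\la$, and $\partial_\tau k=\cB k$. Since $d_\la(\xi_\tau,0)\le\sqrt{2\tau}\,(1+|z|+|z'|)$, we have
\begin{equation}\label{eq:moment}
\int d_\la(\xi_\tau,0)^\alpha\rd\mathcal G\le C\tau^{\alpha/2}.
\end{equation}
As $\alpha/2<s$, the integrals above converge.

\begin{lem}\label{lem:poisson}
{\rm(i)} If $\LL_\la V=0$ in $\{y>0\}$ and $V$ satisfies \eqref{eq:norm}, then $V=\cP v$.

\noindent{\rm(ii)} If $F$ is as above and is $C^2$ near $0$, then
\[
\lim_{(\xi,y)\to(0,0)}\frac{\cP F(\xi,y)-F(\xi)}{y^{2s}}=\cI F:=c_s\int_0^\infty\big(P_\tau F(0)-F(0)\big)\frac{{\rm d}\tau}{\tau^{1+s}},
\]
and the integral converges absolutely.
\end{lem}

\begin{proof}
(i) Mollifying in $\xi$, we may assume that $v$ is smooth, with bounded derivatives of positive order. An integration by parts in $\tau$ gives $\LL_\la\cP v=0$. By \eqref{eq:moment} and \eqref{eq:norm}, $W:=V-\cP v$ satisfies $|W|\le Cy^\alpha$. For $M$ large, $\psi:=\sqrt{1+|\xi|^2}+M(R^2-y^2)$ satisfies $\LL_\la\psi<0$. For $\eta>0$, the function
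\[
\pm W-CR^{\alpha-2s}y^{2s}-\eta\psi
\]
therefore has no interior maximum in $\{0<y<R\}$. It is negative on $\{y=0\}$, on $\{y=R\}$ and for large $|\xi|$, hence in the whole slab. Letting $\eta\to0$ and then $R\to\infty$ gives $W=0$.

(ii) The quotient equals $c_s\int_0^\infty e^{-y^2/(4\tau)}(P_\tau F-F)(\xi)\,\tau^{-1-s}\rd\tau$. For $\xi$ near $0$ and all $\xi'$ we have $|F(\xi+\xi')-F(\xi)-DF(\xi)\cdot\xi'|\le C|\xi'|^2$. Hence $|P_\tau F-F|(\xi)\le C\tau$ for $\tau\le1$. For $\tau\ge1$, \eqref{eq:moment} gives the bound $C\tau^{\alpha/2}$. The claim follows by dominated convergence.
\end{proof}

\end{document}
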